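\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Potts model in $\Z^2$: efficient counting and sampling\\ with arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
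\noindent We study counting and sampling for the $q$-state ferromagnetic Potts model on an $n\times n$ box of $\Z^2$ when several phases coexist. This happens at every $\beta>\beta_c(q)$, and at $\beta=\beta_c(q)$ if $q\ge5$. In this regime a boundary condition can force a network of interfaces into the box, and the standard Markov chains can need exponential time. For $q\ge 3$, efficient algorithms were known only for special boundary conditions, such as free or monochromatic ones. We give a deterministic polynomial-time approximation scheme for the partition function, and a polynomial-time sampler, for \emph{every} boundary condition in the whole coexistence regime. The algorithms also allow arbitrary interactions along any connected set of linear growth that contains the boundary. If the growth exponent is raised from $1$ to $1+\delta$, that more general problem is NP-hard.
\end{abstract}

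\section{Introduction}

The \emph{ferromagnetic Potts model} is a basic example of phase coexistence in statistical physics, and a standard test case for approximate counting. On a finite graph $G=(V,E)$, with $q\ge2$ colors and inverse temperature $\beta>0$, it gives a coloring $\sigma\in[q]^V$ the probability
\begin{equation}\label{eq:potts}
\mu_G(\sigma)=\frac1Z\prod_{uu'\in E}\big(1+v\one\{\sigma_u=\sigma_{u'}\}\big),\qquad v=e^\beta-1 .
\end{equation}
The counting problem asks for $Z$ up to a factor $e^{\pm\eps}$. A deterministic algorithm that does this in time polynomial in $|V|$ and $1/\eps$ is an \emph{FPTAS}. The sampling problem asks for a coloring whose law is within total variation distance $\eps$ of $\mu_G$. For $q\ge3$, counting is \#BIS-hard on general graphs \cite{GJ}.

On $\Z^2$ the model has a phase transition at $\beta_c(q)=\ln(1+\sqrt q)$ \cite{BD}. The transition is continuous for $q\le4$ \cite{DST} and discontinuous for $q\ge5$ \cite{DGHMT}. Several phases therefore coexist exactly when
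\begin{equation}\label{eq:regime}
\beta>\beta_c(q),\qquad\text{or}\qquad \beta=\beta_c(q)\ \text{ and }\ q\ge5 .
\end{equation}

Let $\La=\La_n=\{0,\dots,n\}^2$, with inner boundary $\partial\La$. A \emph{boundary condition} $\tau$ fixes the colors of some or all vertices of $\partial\La$ and leaves the others free. Restricting \eqref{eq:potts} to the colorings that agree with $\tau$ gives a measure $\mu^\tau$ and a partition function $Z^\tau$.

Outside the regime \eqref{eq:regime}, Glauber dynamics handles every coloring of $\partial\La$. It mixes in polynomial time for $\beta<\beta_c$ \cite{MOS,Al,BD}, and at $\beta_c$ for $q=2,3$ \cite{LS,GL1}. For $q=4$ at $\beta_c$, the bound in \cite{GL1} is quasi-polynomial.

Within the regime \eqref{eq:regime}, the known algorithms depend heavily on the boundary condition. For $\beta>\beta_c$, cluster dynamics are fast when $\tau$ is free or monochromatic \cite{Ul,BS}. Blanca, Gheissari and Vigoda \cite{BGV} extended this to the random-cluster model with any planar wiring of the boundary. However, a Potts boundary condition with several colors is not just a wiring. It also conditions on the absence of connections between different colors, an event that can have probability $e^{-\Omega(n)}$. Some mixed boundary conditions make Glauber dynamics exponentially slow at low temperature \cite{AY}, and some do the same to Swendsen--Wang dynamics at $\beta_c$ for large $q$ \cite{GL2}. For the Ising model ($q=2$), Ganguly and Gheissari \cite{GG} recently proved polynomial mixing with plus boundary by analyzing a single interface. For $q=2$ one can also compute every $Z^\tau$ exactly as a Pfaffian, but this tool is not available for $q\ge3$.

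A second line of work uses contour expansions. Helmuth, Perkins and Regts \cite{HPR} gave an FPTAS at large $\beta$ under padded monochromatic boundary conditions. Borgs, Chayes, Helmuth, Perkins and Tetali \cite{BCHPT} treated all temperatures for large $q$, on the torus or with the free or wired boundary condition of a stable phase. They left other boundary conditions for future work. These expansions rely on long contours being unlikely, which fails once the boundary forces an interface. For $q\ge3$ and general $\tau$, we know of no earlier bound better than the $e^{O(n)}$ of the transfer matrix, even at very large $\beta$.

We resolve this problem in the whole coexistence regime.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\beta$ satisfy \eqref{eq:regime}. There is a constant $C=C(q,\beta)$ such that, for every $n\ge2$, every $\eps\in(0,\frac12]$ and every boundary condition $\tau$ on $\La_n$, the following can be done in time $(n/\eps)^C$:
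\begin{enumerate}
\item compute $Z^\tau$ deterministically up to a factor $e^{\pm\eps}$;
\item sample from $\mu^\tau$ up to total variation distance $\eps$.
\end{enumerate}
\end{theorem}

Combined with the mixing results quoted above, this leaves out a single point of the phase diagram.

\begin{corollary}
For every $(q,\beta)\ne(4,\beta_c(4))$, the Potts model on $\La_n$ with any coloring of $\partial\La_n$ can be sampled in time polynomial in $n$ and $1/\eps$.
\end{corollary}

The proof starts from the main idea of \cite{BGV}. There, a cut at a fixed position may sever many long-range boundary connections. The remedy is to let those connections choose the cuts of the recursion, so that only boundedly many are severed. Exponential decay takes care of the short connections, and anything exponential in a logarithmic length is affordable.

We apply this idea to a dynamic program for $Z^\tau$, with interfaces as the long-range connections. We show that, whatever $\tau$ is, the interfaces typically have total length $O(r)$ in every square of side $r$ above the logarithmic scale. Every rectangle then has a cut that meets them in $O(1)$ places, and only polynomially many pictures can appear along such a cut.

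The new difficulty is that the interfaces are themselves being summed over. A configuration has many good cuts and must be counted once. We correct for this by inclusion--exclusion, which counts typical configurations exactly once, and we bound the multiplicity that it gives to the others. No cluster expansion is used, which is why the result reaches $\beta_c$ and all $q\ge5$.

Several other ingredients have precedents. Splitting contours into large and small ones at a logarithmic scale is classical \cite{DKS}. Coquille, Duminil-Copin, Ioffe and Velenik \cite{CDIV} used finite energy to bound the number of Potts interfaces under arbitrary boundary conditions. Dynamic programming over cuts with few crossings is familiar from Arora's work on geometric optimization \cite{Ar}, and Nederlof \cite{Ne} used inclusion--exclusion over separators to count patterns in planar graphs. Our treatment of the small contours follows the local telescoping products of \cite{GK,ABMP}.

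The argument uses little about the boundary beyond its being one-dimensional, and we prove it in that generality. Write $E(S)$ for the set of edges with both endpoints in $S$.

\begin{definition}
A set $S\subseteq\La$ is \emph{$K$-thin} if it is connected, contains $\partial\La$, and has at most $Kr$ vertices in every square of $r\times r$ vertices, for every $r\ge1$.
\end{definition}

Given arbitrary functions $h_e:[q]^2\to[0,\infty)$ for $e\in E(S)$, put $E_0=E(\La)\setminus E(S)$ and
\begin{equation}\label{eq:general}
\mu(\sigma)=\frac1Z\,h(\sigma_S)\prod_{uu'\in E_0}\big(1+v\one\{\sigma_u=\sigma_{u'}\}\big),
\qquad h(\sigma_S)=\prod_{e=uu'\in E(S)}h_e(\sigma_u,\sigma_{u'}).
\end{equation}

\begin{theorem}\label{thm:general}
Let $q\ge2$ and $\beta$ satisfy \eqref{eq:regime}, and fix $K$. Both conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:general}, with $C=C(q,\beta,K)$, for every $K$-thin $S$ and all $(h_e)$ with $Z>0$.
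\end{theorem}

Theorem~\ref{thm:main} is the case $S=\partial\La$, with $h_e$ equal to the Potts weight times the indicator of agreement with $\tau$. Theorem~\ref{thm:general} also covers pinned slits, defect lines, and sampling in a convex region with any boundary coloring. Its growth condition has the best possible exponent.

\begin{proposition}\label{prop:hard}
Let $q\ge3$, $\beta>0$ and $\delta>0$. If the bound $Kr$ in the definition of thinness is replaced by $4r^{1+\delta}$, then it is NP-hard to decide whether $Z>0$ in \eqref{eq:general}.
\end{proposition}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:walls} gives the algorithm for an abstract class of models with short walls. Section~\ref{sec:potts} puts the Potts model in this class and proves Theorem~\ref{thm:general}, using a length estimate established in Section~\ref{sec:length}. Section~\ref{sec:hard} proves Proposition~\ref{prop:hard}.

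\section{Preliminaries: the random-cluster representation}\label{sec:prelim}

From now on $q,\beta,K$ are fixed as in Theorem~\ref{thm:general}, and constants may depend on them. We use the standard monotonicity and duality properties of random-cluster measures freely; see \cite{Gr}. Running times count arithmetic operations, and Remark~\ref{rem:bits} treats bit complexity.

\medskip\noindent\textbf{Notation.}
Distances and diameters are in the $\ell^\infty$ norm, and $B(u,r)$ is the ball of radius $r$. Connectivity refers to nearest neighbors. At most $16^k$ connected sets of size $k$ contain a given site, and they can be listed by walking around spanning trees. The faces of $\Z^2$ form the dual lattice, and we identify each dual edge with the edge it crosses. Thus, for a set $U$ of faces, $E(U)$ consists of the edges shared by two faces of $U$. The faces of $\La$ are identified with $[n]^2$.

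\medskip\noindent\textbf{The Edwards--Sokal expansion.}
A \emph{configuration} is a set $\omega\subseteq E_0$ of open edges. All other edges of $\Z^2$ are closed. A \emph{dual path} is a path of faces that crosses only closed edges. For $s\in[q]^S$, let $N(\omega,s)$ be the number of colorings of $\La$ that extend $s$ and are constant across every open edge. Expanding \eqref{eq:general} as in \cite{ES} gives
\[
Z=\sum_{\omega,s}w(\omega,s),\qquad w(\omega,s)=h(s)\,v^{|\omega|}N(\omega,s).
\]
Let $\pi=w/Z$. A sample $(\omega,s)$ from $\pi$ yields a sample from $\mu$: extend $s$ to the open clusters that meet $S$, and color the other clusters independently and uniformly.

\medskip\noindent\textbf{Free measures and exponential decay.}
For a finite graph $G$ and $y>0$, let $\phi^y_G(\alpha)\propto y^{|\alpha|}q^{k(\alpha)}$ on edge sets $\alpha$, where $k(\alpha)$ counts clusters. Put $x=q/v$, the weight dual to $v$. Then $x<\sqrt q$ if $\beta>\beta_c$, and $x=v=\sqrt q$ if $\beta=\beta_c$. For a finite set $U$ of vertices, or of faces, write
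\[
\phi_U=\phi^x_{(U,E(U))},\qquad \Xi(U)=\sum_{\alpha\subseteq E(U)}x^{|\alpha|}q^{k(\alpha)-|U|}.
\]
We use two published results.
\begin{itemize}
\item If $x<\sqrt q$, then under the wired measure with weight $x$ on $B(0,r)$, the origin is connected to distance $r$ with probability at most $e^{-cr}$ \cite{DRT}.
\item If $x=\sqrt q$ and $q>4$, the same bound holds under the infinite-volume free measure \cite{DGHMT}.
\end{itemize}
Here $c=c(q,\beta)>0$. By monotonicity, in both cases
\begin{equation}\label{eq:decay}
\phi_U(u\text{ is connected to distance }r)\le e^{-cr}\qquad\text{for all }U,\ u\in U,\ r\ge1 .
\end{equation}

\medskip\noindent\textbf{Local computation.}
The number $q^{|U|}\Xi(U)$ is a Potts partition function. So if $U$ lies in a square of side $O(L)$, transfer matrices compute $\Xi(U)$ and sample $\phi_U$ in time $e^{O(L)}$. For general $U$, let $U_u$ be the set of $u'\in U$ with $u'\ge u$ in lexicographic order, and define
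\[
\widetilde\Xi(U)=\prod_{u\in U}\frac1{\phi_{U_u\cap B(u,L)}(u\text{ is isolated})}.
\]

\begin{lemma}\label{lem:local}
We have $|\log\widetilde\Xi(U)-\log\Xi(U)|\le(1+x)^4|U|e^{-cL}$. Moreover, $\phi_U$ can be sampled up to total variation distance $|U|e^{-cL}$ in time $|U|e^{O(L)}$.
\end{lemma}

\begin{proof}
Fix $u\in U$ and let $U'=U\cap B(u,L)$. We use a standard coupling of $\alpha\sim\phi_U$ and $\alpha'\sim\phi_{U'}$; see \cite{Al}. Reveal both edge by edge with common uniform variables, so that $\alpha'\subseteq\alpha$. Always choose an edge with an endpoint that lies in $U\setminus U'$ or is joined to it by revealed edges of $\alpha$. When no such edge remains, the set $D$ of vertices not joined to $U\setminus U'$ is cut off in both samples. Both conditional laws on $E(D)$ equal $\phi_D$, so we complete them identically. By \eqref{eq:decay}, the two clusters of $u$ coincide, with their edges, except with probability $e^{-cL}$.

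The identity $\Xi(U)\,\phi_U(u\text{ is isolated})=\Xi(U\setminus\{u\})$ writes $\Xi(U)$ as the product defining $\widetilde\Xi(U)$, with the balls omitted. Every isolation probability is at least $(1+x)^{-4}$. Applying the coupling to each $U_u$ gives the first claim.

To sample, draw the cluster of some $u$ from $\phi_{U'}$, delete its vertices from $U$, and repeat. This works because, under $\phi_U$, the law of the rest given the cluster of $u$ is the free measure on the remaining vertices.
\end{proof}

\section{Summing over short walls: a general framework}\label{sec:walls}

Let $\mathcal A$ be a finite alphabet, some of whose letters are called \emph{wall labels}. For a labeling $\eta\in\mathcal A^{[n]^2}$, let $\cW=\cW(\eta)$ be the set of sites with a wall label.

\begin{definition}\label{def:wall}
A \emph{wall model} at integer scale $L$, with constants $\lambda,\kappa>0$, is a weight $W(\eta)=\prod_{f\in[n]^2}\psi_f(\eta)$ with $Z_W=\sum_\eta W(\eta)>0$. Each $\psi_f\ge0$ depends only on the labels in $B(f,2L)$ and can be evaluated in time $e^{\kappa L}$. Writing $\E$ for expectation under $W/Z_W$, we require:
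\begin{itemize}
\item[(W1)] If $W(\eta)>0$, adjacent sites outside $\cW$ have the same label.
\item[(W2)] If $W(\eta)>0$, every connected component of $\cW$ has diameter at least $L$.
\item[(W3)] For any squares $Q_1,\dots,Q_j\subset\Z^2$ with sides $r_1,\dots,r_j$,
\[
\E\exp\Big(\lambda\,\big|\cW\cap{\textstyle\bigcup_i}Q_i\big|\Big)\le\exp\Big(\kappa\sum\nolimits_i r_i\Big).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:walls}
Given $\mathcal A,\lambda,\kappa$, there is a constant $C_1$ with the following property. For every wall model at scale $L\ge C_1\log(n/\eps)$, one can compute $Z_W$ deterministically up to a factor $1\pm\eps$, and sample from $W/Z_W$ up to total variation distance $\eps$, in time $e^{O(L)}$.
\end{theorem}

\subsection{Outline of the proof}

We group the sites into cells of side $4L$ and cut rectangles of cells along their rows or columns. A cut is cheap if it carries $O(L)$ wall sites, in $O(1)$ cells. Cheap cuts have only $e^{O(L)}$ labelings (Section~\ref{sub:cheap}). Inclusion--exclusion over parallel cheap cuts defines an integer multiplicity $\chi(\eta)$, and a dynamic program computes $\sum_\eta\chi(\eta)W(\eta)$ exactly (Section~\ref{sub:dp}).

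If every rectangle has a cheap cut, then $\chi=1$. Otherwise $|\chi|$ may be large, but each obstructing cell contributes only a fixed power of $n$ (Section~\ref{sub:mult}). By (W3), obstructing cells cost $e^{-\Omega(L)}$ each in probability, which is enough once $C_1$ is large (Section~\ref{sub:finish}). Throughout, we take $C_1\ge1$, so that $n\le e^L$.

\subsection{Cheap segments}\label{sub:cheap}

Let $m\le n$ be the least power of two with $4Lm\ge n$. Cover $[n]^2$ by an $m\times m$ grid of $4L\times4L$ \emph{cells}. Sites outside $[n]^2$ carry no label. The \emph{cost} of a cell $z$ is $\lceil|\cW\cap z|/L\rceil$, and the cost of a set of cells is the sum of their costs. Put
\[
\theta=e^{\lambda L/10},\qquad b=\max\{2,\lceil120\kappa/\lambda\rceil\},\qquad t=48b .
\]

\begin{lemma}\label{lem:cost}
If $A$ is a union of squares of cells whose sides, measured in cells, add up to $r$, then $\E\,\theta^{\cost(A)}\le\theta^{br}$.
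\end{lemma}

\begin{proof}
Enlarge each square by one cell on every side, and call the union $A^+$. The enlarged squares have total side at most $12Lr$, measured in sites. By (W2), a cell that meets $\cW$ has at least $L$ wall sites in the $3\times3$ block of cells around it. Hence at most $9|\cW\cap A^+|/L$ cells of $A$ meet $\cW$, and $\cost(A)\le10|\cW\cap A^+|/L$. By (W3), $\E\,\theta^{\cost(A)}\le e^{12\kappa Lr}\le\theta^{br}$.
\end{proof}

Divide each cell into sixteen $L\times L$ squares, and call the union of their inner boundaries the \emph{mesh} of the cell. The mesh is connected and has at most $64L$ sites. A \emph{segment} is a run of consecutive cells in one row or column.

\begin{definition}
A labeling of a segment is \emph{cheap} if its cost is at most $t$, it satisfies (W1) within the segment, and in each cell the wall sites together with the mesh form a connected set.
\end{definition}

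By (W2), every wall site is joined through wall sites to the boundary of its $L\times L$ square. So when $W(\eta)>0$, the restriction of $\eta$ to a segment is cheap if and only if its cost is at most $t$.

\begin{lemma}\label{lem:list}
The cheap labelings of a segment can be listed in time $e^{O(L)}$.
\end{lemma}

\begin{proof}
At most $t$ cells contain walls, and they can be chosen in at most $(m+1)^t$ ways. In each of them the wall set is a subset of a connected set of size at most $(64+t)L$ containing the mesh. This leaves $e^{O(L)}$ choices for the wall set. Removing its at most $tL$ sites leaves at most $1+4tL$ components of labeled sites in the segment, and each component has a single label. So there are at most $|\mathcal A|^{1+5tL}$ ways to assign labels.
\end{proof}

\subsection{The dynamic program}\label{sub:dp}

Let $R$ be a rectangle of cells with longer side $\ell$. Slice it across that side into segments numbered $1,\dots,\ell$, using columns if $R$ is a square. The \emph{cuts} of $R$ are the slices with index in $[\ell/3,\,2\ell/3+1]$. There are at least $\ell/3$ cuts. Deleting a nonempty set $\cT$ of cuts leaves a possibly empty collection of rectangles, the \emph{pieces} of $\cT$, each with at most $\frac23|R|$ cells.

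Let $G_R(\eta)$ be the set of cuts of $R$ on which $\eta$ is cheap. Define recursively
\begin{equation}\label{eq:chi}
\chi_R(\eta)=\sum_{\emptyset\ne\cT\subseteq G_R(\eta)}(-1)^{|\cT|+1}\prod_{P\text{ piece of }\cT}\chi_P(\eta).
\end{equation}
This depends only on the labels in $R$. We write $\chi$ when $R$ is the whole grid.

\begin{lemma}\label{lem:dp}
The sum $\sum_\eta\chi(\eta)W(\eta)$ can be computed exactly in time $e^{O(L)}$. The same holds if the labels of any set of sites are prescribed.
\end{lemma}

\begin{proof}
Prescribed labels can be absorbed into the $\psi_f$ as indicators, since this proof uses only the locality of the factors. The \emph{support} of $\psi_f$ is the set of cells that meet $B(f,2L)$. It is a block of at most $2\times2$ cells.

The \emph{frame} of $R$ is the ring of cells around $R$, intersected with the grid. It consists of at most four sides and four corner cells. Call a labeling $\zeta$ of the frame \emph{admissible} if each of these parts carries a restriction of a cheap labeling of some segment. By Lemma~\ref{lem:list}, all pairs $(R,\zeta)$ with $\zeta$ admissible can be listed in time $e^{O(L)}$. For each pair, in order of increasing $|R|$, we compute
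\[
F(R,\zeta)=\sum_{\eta_R}\chi_R(\eta_R)\prod_{f:\ \operatorname{supp}\psi_f\text{ meets }R}\psi_f(\eta_R,\zeta).
\]
The desired sum is the value for the whole grid, whose frame is empty.

Insert \eqref{eq:chi}, and fix $\cT$ together with cheap labelings of its cuts. These and $\zeta$ give an admissible labeling $\zeta_P$ of the frame of each piece $P$. No support meets two pieces, so
\[
F(R,\zeta)=\sum_{\cT\ne\emptyset}(-1)^{|\cT|+1}\sum_{\text{cheap labelings of }\cT}\Psi\prod_PF(P,\zeta_P),
\]
where $\Psi$ is the product of the factors whose support meets $R$ but meets no piece.

Given $\zeta$, each factor of $\Psi$ and each $F(P,\zeta_P)$ depends on one labeled cut, or on two that are successive in $\cT$. The sign is also a product over the cuts. The double sum is therefore a weighted sum over paths in an acyclic graph whose vertices are a source, a sink, and the pairs (cut, cheap labeling). This graph has $e^{O(L)}$ vertices, so the sum takes time $e^{O(L)}$.
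\end{proof}

\subsection{Bounding the multiplicity}\label{sub:mult}

Fix $\eta$, and call a rectangle $R$ \emph{stuck} if $G_R(\eta)=\emptyset$.

\begin{lemma}\label{lem:mult}
Let $X$ be a set of cells that meets every stuck rectangle. If $X=\emptyset$, then $\chi=1$. In all cases, $|\chi|\le(16m^{12})^{|X|}$.
\end{lemma}

\begin{proof}
If $R\cap X=\emptyset$, then $\chi_R=1$ by induction, because the signs $(-1)^{|\cT|+1}$ sum to $1$ over the nonempty subsets of a nonempty set. For $k=|R\cap X|\ge1$ we prove by induction that
\begin{equation}\label{eq:induct}
|\chi_R|\le(2m)^{k-1}\,8^{k\,d(R)},\qquad d(R)=1+\log_{3/2}|R| .
\end{equation}
This suffices, since $8^{d(R)}\le8m^{11}$.

Mark the $j\le k$ slices of $R$ that meet $X$. The other slices form two outer gaps and $j-1$ inner gaps, some possibly empty. In \eqref{eq:chi}, a piece that misses $X$ contributes the factor $1$. The pieces that meet $X$ are determined by the following \emph{profile} of $\cT$:
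\begin{itemize}
\item the marked slices that belong to $\cT$;
\item the first and last cut of $\cT$ in each inner gap that $\cT$ meets;
\item the innermost cut of $\cT$ in each outer gap that $\cT$ meets.
\end{itemize}
Suppose that a cheap cut lies strictly between the first and last cut in an inner gap, or beyond the innermost cut in an outer gap. Adding or removing it preserves the profile and flips the sign, so all terms with that profile cancel. In each surviving term, $\cT$ meets an outer gap only in the outermost cheap cut of that gap, if at all. It meets an inner gap in at most one cut or in two successive cheap cuts.

There are at most $2^{2j+1}\le8^k$ ways to choose which marked slices and which gaps $\cT$ meets. Fix a choice involving $i$ inner gaps. It accounts for at most $(2m)^i$ surviving terms. These $i$ gaps divide $R\cap X$ into $i+1$ nonempty groups, and no piece meets two groups. Every piece has $d(P)\le d(R)-1$. By induction, the pieces that meet a group of size $k'$ contribute at most $(2m)^{k'-1}8^{k'(d(R)-1)}$ in absolute value. This also holds if no piece meets the group. Therefore
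\[
|\chi_R|\le8^k\max_i\Big[(2m)^i\cdot(2m)^{k-i-1}\,8^{k(d(R)-1)}\Big],
\]
which is \eqref{eq:induct}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walls}}\label{sub:finish}

Put $\Gamma=16m^{12}$. Choose $C_1$ so large that $\theta\ge\Gamma^4$ and $8m^2n^2/\theta\le\eps$. We claim that
\begin{equation}\label{eq:error}
\E|\chi-1|\le\eps/n^2 .
\end{equation}

Let $W(\eta)>0$. Call a dyadic square of cells \emph{heavy} if its cost exceeds $2b$ times its side. The maximal heavy squares are disjoint. Let $H$ be their union, and let $X$ be the set of cells of $H$ with positive cost, so that $|X|\le\cost(H)$.

A stuck rectangle $R$ with longer side $\ell$ has cost greater than $t\ell/3=16b\ell$. It is covered by at most four dyadic squares of side less than $2\ell$. One of them, $Q$, has $\cost(Q\cap R)>4b\ell$. Thus $Q$ is heavy and $R$ meets $X$. By Lemma~\ref{lem:mult},
\[
|\chi-1|\le2\,\Gamma^{\cost(H)}\one\{H\ne\emptyset\}.
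\]

Fix a family of disjoint dyadic squares with union $A$ and total side $r\ge1$. On the event that it is the family of maximal heavy squares, $\cost(A)>2br$, and so
\[
\Gamma^{\cost(A)}\le\theta^{\cost(A)/4}\le\theta^{\cost(A)}\,\theta^{-3br/2}.
\]
By Lemma~\ref{lem:cost}, the right side has expectation at most $\theta^{-br/2}\le\theta^{-r}$. There are at most $2m^2$ dyadic squares, hence at most $(2m^2)^r$ such families. It follows that
\[
\E|\chi-1|\le2\sum_{r\ge1}(2m^2/\theta)^r\le8m^2/\theta,
\]
proving \eqref{eq:error}. With Lemma~\ref{lem:dp}, this gives the counting algorithm.

For sampling, let $p=W/Z_W$ and $\tilde p=\chi p$. Choose the labels one site at a time. Given the labels $y$ chosen so far, choose the next label $a$ with probability proportional to the positive part of the marginal $\tilde p(ya)$, and arbitrarily if all these vanish. Lemma~\ref{lem:dp} computes the required proportions.

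Let $\Delta(y)$ be the total variation distance between this choice and $p(\cdot\mid y)$. Taking positive parts does not increase the $\ell^1$ error, and rescaling to total mass $p(y)$ at most doubles it. Hence $p(y)\Delta(y)\le\sum_a|p(ya)-\tilde p(ya)|$. Summed over the prefixes $y$ of a given length, this is at most $\eps/n^2$ by \eqref{eq:error}. Coupling the $n^2$ steps with an exact sampler bounds the total error by $\eps$.\qed

\section{Algorithms for arbitrary boundary conditions}\label{sec:potts}

We now turn the Potts model into a wall model by summing out its small contours. Fix an integer $L\ge4$. The definition of a contour depends on the temperature.

\medskip\noindent\textbf{Contours for $\beta>\beta_c$.}
Join two adjacent faces of $\La$ when their common edge is closed. A contour is a connected component of this graph, with its edges. It is \emph{trivial} if it is a single face. It is \emph{anchored} if one of its faces has a corner in $S$.

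\medskip\noindent\textbf{Contours for $\beta=\beta_c$.}
Here we use the loop representation. A \emph{flag} is a pair $(u,f)$, where $f$ is a face of $\Z^2$ and $u$ is a corner of $f$. Consider an edge $uu'$ with faces $f,f'$. If it is open, link $(u,f)$ to $(u',f)$, and $(u,f')$ to $(u',f')$. If it is closed, link $(u,f)$ to $(u,f')$, and $(u',f)$ to $(u',f')$.

Every flag has two links, so the flags form cycles. These \emph{loops} are the contours. The vertices along a loop form an open walk, and the faces along it form a dual walk. A loop is \emph{trivial} if it consists of the four flags at one vertex (a \emph{vertex loop}) or at one face (a \emph{face loop}). It is \emph{anchored} if one of its vertices is not in $\La\setminus S$.

\begin{definition}
A contour is \emph{large} if it is anchored or if its set of faces has diameter at least $L$. Otherwise it is \emph{small}. The \emph{wall set} $\cW(\omega)$ consists of the faces of $\La$ that lie on large contours. A configuration is \emph{reduced} if all its small contours are trivial.
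\end{definition}

For a reduced $\xi$, let $U^*=U^*(\xi)$ be the set of faces with four open edges and no corner in $S$. If $\beta=\beta_c$, let $U=U(\xi)$ be the set of vertices of $\La\setminus S$ with no open edge. If $\beta>\beta_c$, let $U=\emptyset$. These sets index the small contours of $\xi$. A face of $\La$ lies outside $\cW(\xi)$ exactly when it is in $U^*$ or has all four corners in $U$. For $\alpha\subseteq E(U)$ and $\alpha^*\subseteq E(U^*)$, write
\[
\xi[\alpha,\alpha^*]=(\xi\cup\alpha)\setminus\alpha^* .
\]

The next two lemmas, proved in Section~\ref{sub:erase}, show that the small contours of a configuration are described by free measures on $U$ and $U^*$.

\begin{lemma}\label{lem:reduce}
For every $\omega$ there is a unique reduced configuration $\hat\omega$ with the same large contours. If $\hat\omega=\xi$, then $\omega=\xi[\alpha,\alpha^*]$ for a unique pair $(\alpha,\alpha^*)$. Conversely, if all clusters of $(U,\alpha)$ and of $(U^*,\alpha^*)$ have diameter at most $L-2$, then $\xi[\alpha,\alpha^*]$ reduces to $\xi$.
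\end{lemma}

\begin{lemma}\label{lem:weights}
For every reduced $\xi$ and all $s,\alpha,\alpha^*$,
\[
w(\xi[\alpha,\alpha^*],s)=w(\xi,s)\cdot\Xi(U)\,\phi_U(\alpha)\cdot\Xi(U^*)\,\phi_{U^*}(\alpha^*).
\]
\end{lemma}

The last ingredient, proved in Section~\ref{sec:length}, is that the walls are short.

\begin{proposition}\label{prop:length}
There are $\lambda,\kappa,C_0>0$, depending only on $q,\beta,K$, such that the following holds if $L\ge C_0\log n$. For any squares of faces $Q_1,\dots,Q_j$ with sides $r_1,\dots,r_j$,
\[
\E_\pi\exp\Big(\lambda\,\big|\cW(\omega)\cap{\textstyle\bigcup_i}Q_i\big|\Big)\le\exp\Big(\kappa\sum\nolimits_ir_i\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $L=\lceil C_2\log(n/\eps)\rceil$ for a large constant $C_2$, and put $\delta=n^2e^{-cL}$. If $n\le L$, transfer matrices solve both problems in time $e^{O(L)}$. So assume $n>L$.

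\smallskip\emph{The wall model.}
A \emph{skeleton} is a pair $(\xi,\sigma)$, where $\xi$ is reduced and $\sigma$ is a coloring of $\La\setminus U(\xi)$ that is constant across open edges. Define
\[
W_0(\xi,\sigma)=h(\sigma_S)\,v^{|\xi|}q^{|U|}\,\Xi(U)\,\Xi(U^*),
\]
and define $W$ in the same way with $\widetilde\Xi$ in place of $\Xi$. Encode a skeleton as a labeling of the faces of $\La$. The label of a face records the states of its edges, the colors of its corners (blank for corners in $U$), and whether it lies in $\cW(\xi)$. The alphabet depends only on $q$. Set $W=0$ on labelings that encode no skeleton.

Being a skeleton is a local condition. Labels must agree on shared edges and corners, edges of $E(S)$ must be closed, and open edges must join equal colors. The blanks and wall marks must be correct. Finally, each contour through a face $f$ must be large or trivial. This is decided by following the contour until it is exhausted, is seen to be anchored, or reaches distance $L$ from $f$.

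Assign each remaining factor of $W$ to a face at the corresponding edge, vertex or face. Then $W=\prod_f\psi_f$, where $\psi_f$ depends on the labels within distance $L+2\le2L$ and can be evaluated in time $e^{O(L)}$.

Two adjacent faces outside $\cW$ share an edge. So either both are in $U^*$ and have the same color, or both have only blank corners. This is (W1). The faces of $\La$ with a corner in $S$ belong to $\cW$ and form a connected set of diameter $n-1\ge L$. From any other wall face, its large contour leads through wall faces to this set, or lies in $\La$ and has diameter at least $L$. This is (W2).

Let $P(\xi)$ be the probability, under $\phi_U\otimes\phi_{U^*}$, that $\xi[\alpha,\alpha^*]$ reduces to $\xi$. By Lemma~\ref{lem:reduce} and \eqref{eq:decay}, $P(\xi)\ge1-O(\delta)$. By Lemmas~\ref{lem:reduce} and~\ref{lem:weights},
\begin{equation}\label{eq:fiber}
Z\,\pi(\hat\omega=\xi)=P(\xi)\sum_\sigma W_0(\xi,\sigma).
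\end{equation}
Lemma~\ref{lem:local} gives $W=e^{O(\delta)}W_0$ uniformly. Hence $Z_W=e^{O(\delta)}Z$, and the law of $\xi$ under $W/Z_W$ is pointwise at most twice the law of $\hat\omega$ under $\pi$. Since $\cW(\hat\omega)=\cW(\omega)$, Proposition~\ref{prop:length} gives (W3) after increasing $\kappa$. The constants $\lambda,\kappa$ do not depend on $C_2$.

\smallskip\emph{The algorithms.}
For $C_2$ large, Theorem~\ref{thm:walls} applies with accuracy $\eps/4$, and the $O(\delta)$ errors in this proof add up to at most $\eps/4$. The estimate of $Z_W$ is then within a factor $e^{\pm\eps}$ of $Z$.

To sample, draw a skeleton $(\xi,\sigma)$ by Theorem~\ref{thm:walls}. Draw $\alpha\sim\phi_U$ and $\alpha^*\sim\phi_{U^*}$ independently by Lemma~\ref{lem:local}, and form $(\xi[\alpha,\alpha^*],\sigma_S)$. Suppose first that the skeleton had law proportional to $W_0$ and that the other draws were exact. By Lemmas~\ref{lem:reduce} and~\ref{lem:weights}, each $(\omega,s)$ would then appear with probability at least
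\[
\frac{w(\omega,s)}{\sum W_0}\ge(1-O(\delta))\,\pi(\omega,s).
\]
So the actual output is within $\eps/4+O(\delta)$ of $\pi$. Coloring its clusters gives the required sample from $\mu$. The running time is $e^{O(L)}=(n/\eps)^{O(1)}$.
\end{proof}

\begin{remark}\label{rem:bits}
The bit complexity is also polynomial if the $h_e$ are rational inputs and $k$ bits of $e^\beta$ can be computed in time $e^{O(k)}$. Round the nonzero $\psi_f$, with relative error $e^{-L}$, to multiples of a common power of $\frac12$. This changes $W$ by a factor $e^{O(n^2e^{-L})}$. The dynamic program only adds, subtracts and multiplies, and by \eqref{eq:induct} its entries have polynomially many bits.
\end{remark}

\subsection{Erasing the small contours}\label{sub:erase}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
For $\beta>\beta_c$, the only choice for $\hat\omega$ is to open all edges of the small contours. Their faces make up $U^*(\hat\omega)$. The contours of $\xi\setminus\alpha^*$ are the large contours of $\xi$ together with the clusters of $(U^*,\alpha^*)$, and the latter are not anchored. All the claims follow.

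Now let $\beta=\beta_c$. Draw the flag $(u,f)$ midway between $u$ and the center of $f$, and draw links as straight segments. The loops become disjoint simple closed curves. Each has its vertices on one side and the centers of its faces on the other.

\smallskip\emph{Existence.}
Let $\gamma$ be a small loop. It crosses only edges with an endpoint in $\La\setminus S$. The set $S\cup(\Z^2\setminus\La)$ is connected and unbounded, so it lies outside $\gamma$. Hence every loop inside $\gamma$ is small.

Suppose that $\gamma$ encloses its vertices, and let $H$ be the set of all vertices it encloses. The flags on or inside $\gamma$ are exactly the flags at $H$, and all edges leaving $H$ are closed. Closing $E(H)$ turns these flags into vertex loops and affects no other loop.

Suppose instead that $\gamma$ encloses its faces, and let $H$ be the set of faces whose centers it encloses. The flags on or inside $\gamma$ are those at $H$, and every edge between $H$ and another face is open. No face of $H$ has a corner in $S$, so we may open $E(H)$. This turns these flags into face loops and affects no other loop. Applying the appropriate operation to each outermost small loop gives $\hat\omega$.

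\smallskip\emph{Uniqueness.}
Take two reduced configurations with the same large loops. Let $A$ be the set of flags that lie on a small vertex loop in the first and on a small face loop in the second. If $(u,f)\in A$, every flag at $u$ is on the vertex loop of $u$ in the first configuration. In the second it is on a small trivial loop other than that one, so it belongs to $A$. In the same way, every flag at $f$ belongs to $A$. A finite set of flags with these two closure properties is empty. Exchanging the two configurations, we find that they have the same loops and so are equal.

\smallskip\emph{The fiber.}
If $\hat\omega=\xi$, then $\omega$ and $\xi$ agree on every edge that has one of its four flags on a large loop. Both links of any other edge lie on small trivial loops of $\xi$. Such an edge is in $E(U)$ if it is closed in $\xi$, and in $E(U^*)$ if it is open. So $\omega=\xi[\alpha,\alpha^*]$, and the pair is unique because $E(U)$ and $E(U^*)$ are disjoint.

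Conversely, passing from $\xi$ to $\xi[\alpha,\alpha^*]$ only relinks the flags at $U$ among themselves and the flags at $U^*$ among themselves. The new loops are not anchored. Each has its vertices in one cluster of $\alpha$ or its faces in one cluster of $\alpha^*$. Under the diameter assumption they are all small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Close the edges $e\in\alpha^*$ one at a time, tracking the dual clusters formed so far in $U^*$.

Suppose that the two faces of $e$ are in different dual clusters. The edges with exactly one face in the first cluster are open, and they form a union of cycles containing $e$. So closing $e$ changes no open connection. The weight is multiplied by $1/v=x/q$, and the number of dual clusters drops by one.

Otherwise, closing $e$ completes a dual cycle in $U^*$. This cycle crosses no edge with an endpoint in $S$. Since $S$ is connected and contains $\partial\La$, it lies outside the cycle. So closing $e$ splits off an open cluster that misses $S$. The weight is multiplied by $q/v=x$, and the number of dual clusters is unchanged.

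The total factor is $x^{|\alpha^*|}q^{k(\alpha^*)-|U^*|}$. The vertices of $U$ are still isolated, so opening $\alpha$ multiplies the weight by $v^{|\alpha|}q^{k(\alpha)-|U|}$. Finally, $v=x$ whenever $U\ne\emptyset$.
\end{proof}

\section{Walls have linear length}\label{sec:length}

To prove Proposition~\ref{prop:length}, we cut the squares off from $S$ and from their surroundings, at a cost exponential in their perimeter. This reduces the problem to a Peierls estimate for one reference measure. We take that measure to be $\phi^v_\T$, where $\T=(\Z/T\Z)^2$ is a large torus.

Partition the faces into $M\times M$ \emph{blocks}. For a block $z$, let $z^+$ be the concentric $3M\times3M$ square. Call $z$ \emph{bad} if a face of $z$ is joined to a face outside $z^+$ by a dual path (for $\beta>\beta_c$) or by a loop (for $\beta=\beta_c$). This event depends only on the edges of the faces of $z^+$.

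\begin{lemma}\label{lem:peierls}
For every $\rho>0$ there is $M$ such that, for all sufficiently large multiples $T$ of $12M$ and every set $A$ of blocks,
\[
\phi^v_\T(\text{all blocks of $A$ are bad})\le\rho^{|A|}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Apply Lemma~\ref{lem:peierls} with $\rho=1/(32e)$, and take $T$ large enough that $\La$ embeds in $\T$. Choose $C_0$ so that $L\ge3M$ and $n^22^{1-L/M}\le1$. Let $r=\sum_ir_i$.

Let $V$ be the set of vertices of $\La$ that are corners of faces of some $Q_i$, and let $V^\circ=V\setminus S$. Call a vertex \emph{special} if it lies in $V\cap S$ or on the perimeter of some $Q_i$. By thinness there are at most $(2K+4)r$ special vertices. Every edge leaving $V^\circ$ has a special endpoint, so the number $D$ of these edges is $O(r)$.

For every event $\cE$ determined by $E(V^\circ)$,
\begin{equation}\label{eq:compare}
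\pi(\cE)\le(1+v)^D\,\phi^v_{V^\circ}(\cE)\le\big(q(1+v)\big)^D\,\phi^v_\T(\cE).
\end{equation}
Indeed, opening an edge cannot increase $N(\omega,s)$, so it multiplies $w(\omega,s)$ by at most $v$. Requiring the $D$ edges to be closed therefore loses at most a factor $(1+v)^D$. Once they are closed, the conditional law on $E(V^\circ)$ is $\phi^v_{V^\circ}$, whatever $h$ is. This proves the first inequality. For the second, condition on the torus edges outside $E(V^\circ)$. Up to an additive constant, the cluster count then lies between its free value minus $D$ and its free value.

Call a block $z$ \emph{inner} if all vertices of $z^+$ are in $V^\circ$. Call it a \emph{border} block if it is not inner but has a vertex in $V$. For a border block, $z^+$ contains a special vertex, so there are $O(r)$ border blocks. Let $A(\omega)$ be the set of inner blocks that meet $\cW(\omega)$. Then
\begin{equation}\label{eq:coarse}
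\big|\cW(\omega)\cap{\textstyle\bigcup_i}Q_i\big|\le M^2\big(|A(\omega)|+O(r)\big).
\end{equation}

Every $z\in A(\omega)$ is bad, since a contour confined to $z^+$ would be small. Moreover, every connected component of $A(\omega)$ is adjacent to a border block or has at least $L/M$ blocks. To see this, follow a large contour that meets the component. If it leaves the component, the first block it enters is a border block. If it does not, it is not anchored and so has diameter at least $L$.

Let $\mathcal C$ be the family of connected sets of inner blocks having one of these two properties. Since $16e\rho=\frac12$,
\[
\sum_{Y\in\mathcal C}(e\rho)^{|Y|}\le O(r)+n^22^{1-L/M}=O(r).
\]
Sum over the possible values of $A(\omega)$, using \eqref{eq:compare} and Lemma~\ref{lem:peierls}. This gives
\[
\E_\pi e^{|A(\omega)|}\le e^{O(r)}\prod_{Y\in\mathcal C}\big(1+(e\rho)^{|Y|}\big)\le e^{O(r)}.
\]
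With \eqref{eq:coarse}, the proposition follows for $\lambda=M^{-2}$.
\end{proof}

\subsection{The Peierls estimate: proof of Lemma~\ref{lem:peierls}}

\textbf{The case $\beta>\beta_c$.}
Badness is a decreasing event. Given the edges outside $z^+$, it is therefore at most as likely as under the free measure on the edges of $z^+$. The dual of that measure is wired with weight $x<\sqrt q$. By the first result quoted in Section~\ref{sec:prelim}, the conditional probability is at most $M^2e^{-cM}$. The set $A$ contains at least $|A|/16$ blocks whose squares $z^+$ share no edge. So it suffices to take $M$ with $(M^2e^{-cM})^{1/16}\le\min\{\rho,1\}$.

\medskip\noindent\textbf{The case $\beta=\beta_c$.}
Now the edges outside $z^+$ can force a loop through $z$, so conditioning does not work. We use reflection positivity instead.

Since $q$ is an integer, $\phi^v_\T$ is the edge marginal of the Edwards--Sokal measure. Consider a reflection of $\T$ that fixes two lines of vertices. Given the spins and edges on those lines, the two halves are independent, and their laws are mirror images. The measure is thus reflection positive.

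Tile $\T$ by rectangles of $M\times3M$ faces. For an event $\cE$ determined by the edges of one tile, including its sides, let $\cE^\T$ be the event that its reflected copy occurs in every tile. Put $\mathfrak z(\cE)=\phi^v_\T(\cE^\T)^{3M^2/T^2}$. The \emph{chessboard estimate} \cite{FILS,Bi} states that, for events $\cE_i$ in distinct tiles,
\begin{equation}\label{eq:chess}
\phi^v_\T\Big(\bigcap\nolimits_i\cE_i\Big)\le\prod\nolimits_i\mathfrak z(\cE_i).
\end{equation}

A \emph{crossing event} of a tile is specified by an edge on each long side and an endpoint of each of these two edges. It requires that both edges are closed, that they are joined by a dual path within the tile, and that the two endpoints are joined by an open path within the tile. A tile has at most $36M^2$ crossing events. We claim that, for $T$ large, each satisfies
\begin{equation}\label{eq:z}
\mathfrak z(\cE)\le e^{-cM/3}.
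\end{equation}

Say the long sides are vertical. On $\cE^\T$, the reflected paths join up at the sides of the tiles. Each of the $T/3M$ rows of tiles then contains both an open path and a dual path going around the torus. Number these rows from $0$.

Delete the $2T$ edges that wrap around, leaving the box $J=\{0,\dots,T-1\}^2$. Each even-numbered row contains an open left--right crossing of $J$. The dual paths in the odd-numbered rows separate these crossings. So $J$ has at least $j=T/6M$ distinct crossing clusters.

Under $\phi_J$, this has probability at most $(Te^{-c(T-1)})^j$. Indeed, choose $j$ starting vertices on the left side and reveal their clusters in turn. At each step the remaining edges follow a free measure, to which \eqref{eq:decay} applies. Since $v=x$, the marginal of $\phi^v_\T$ on $E(J)$ is at most $q^{2T}\phi_J$. Hence
\[
\mathfrak z(\cE)\le\Big(q^{2T}\big(Te^{-c(T-1)}\big)^{T/6M}\Big)^{3M^2/T^2}\longrightarrow e^{-cM/2}\qquad\text{as }T\to\infty,
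\]
which proves \eqref{eq:z}.

Now let $z$ be bad. Follow the loop from $z$ until it first leaves $z^+$, say through the right side. After its last crossing of the vertical line along the right side of $z$, it stays in the right third of $z^+$. Its faces and vertices there witness a crossing event of that $M\times3M$ rectangle. So each bad block witnesses one of at most $144M^2$ crossing events.

Fix such an event for each block of $A$. A rectangle is selected by at most two blocks. Every selected rectangle belongs to one of six tilings, given by two orientations and three shifts. So at least $|A|/12$ of the events lie in distinct tiles of a single tiling. By \eqref{eq:chess}, \eqref{eq:z} and a union bound,
\[
\phi^v_\T(\text{all blocks of $A$ are bad})\le\big(144M^2e^{-cM/36}\big)^{|A|}.
\]
This is at most $\rho^{|A|}$ for $M$ large.\qed

\section{Hardness beyond linear growth}\label{sec:hard}

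The reduction below uses the freedom to choose the interactions $h_e$. It shows that the exponent in Theorem~\ref{thm:general} is sharp. It does not address rough domains in which vertices are only pinned.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
It is NP-hard to decide whether a planar graph $G$ of maximum degree four is $3$-colorable \cite{GJS}. In polynomial time, $G$ can be drawn in a box $\La_g$ with its edges as internally disjoint lattice paths \cite{Va}. Dilate the drawing by $M=g^{\lceil1/\delta\rceil}$, and put $n=gM$. Let $S$ be the set of vertices of $\La_n$ with a coordinate divisible by $M$. It is connected and contains both $\partial\La_n$ and the drawing.

If $r\le M$, a square of $r\times r$ vertices meets at most one line of $S$ in each direction. If $r>M$, it meets at most $g+1\le2r^\delta$ lines in each direction. Either way it contains at most $4r^{1+\delta}$ vertices of $S$.

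On one edge of each path of the drawing, let $h_e(a,a')$ be the indicator that $a$ and $a'$ are distinct elements of $\{1,2,3\}$. On the other edges of the path, let $h_e(a,a')=\one\{a=a'\}$. On the rest of $E(S)$, let $h_e\equiv1$. All remaining factors in \eqref{eq:general} are positive, so $Z>0$ if and only if $G$ is $3$-colorable.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABMP} S. Adams, R. Brice\~no, B. Marcus and R. Pavlov. Representation and poly-time approximation for pressure of $\Z^2$ lattice models in the non-uniqueness region. \emph{J. Stat. Phys.} 162 (2016).
\bibitem{Al} K. S. Alexander. On weak mixing in lattice models. \emph{Probab. Theory Related Fields} 110 (1998).
\bibitem{AY} K. S. Alexander and N. Yoshida. The spectral gap of the 2-D stochastic Ising model with mixed boundary conditions. \emph{J. Stat. Phys.} 104 (2001).
\bibitem{Ar} S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45 (1998).
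\bibitem{BD} V. Beffara and H. Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153 (2012).
\bibitem{Bi} M. Biskup. Reflection positivity and phase transitions in lattice spin models. In \emph{Lecture Notes in Math.} 1970, Springer, 2009.
\bibitem{BGV} A. Blanca, R. Gheissari and E. Vigoda. Random-cluster dynamics in $\Z^2$: rapid mixing with general boundary conditions. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{BS} A. Blanca and A. Sinclair. Random-cluster dynamics in $\Z^2$. \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{BCHPT} C. Borgs, J. Chayes, T. Helmuth, W. Perkins and P. Tetali. Efficient sampling and counting algorithms for the Potts model on $\Z^d$ at all temperatures. STOC 2020; arXiv:1909.09298.
\bibitem{CDIV} L. Coquille, H. Duminil-Copin, D. Ioffe and Y. Velenik. On the Gibbs states of the noncritical Potts model on $\Z^2$. \emph{Probab. Theory Related Fields} 158 (2014).
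\bibitem{DKS} R. Dobrushin, R. Koteck\'y and S. Shlosman. \emph{Wulff Construction: A Global Shape from Local Interaction}. AMS, 1992.
\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349 (2017).
\bibitem{ES} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988).
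\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity I. \emph{Comm. Math. Phys.} 62 (1978).
\bibitem{GK} D. Gamarnik and D. Katz. Sequential cavity method for computing free energy and surface pressure. \emph{J. Stat. Phys.} 137 (2009).
\bibitem{GG} S. Ganguly and R. Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180 (2026).
\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1 (1976).
\bibitem{GL1} R. Gheissari and E. Lubetzky. Mixing times of critical two-dimensional Potts models. \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{GL2} R. Gheissari and E. Lubetzky. The effect of boundary conditions on mixing of 2D Potts models at discontinuous phase transitions. \emph{Electron. J. Probab.} 23 (2018).
\bibitem{GJ} L. A. Goldberg and M. Jerrum. Approximating the partition function of the ferromagnetic Potts model. \emph{J. ACM} 59 (2012).
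\bibitem{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{HPR} T. Helmuth, W. Perkins and G. Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem{LS} E. Lubetzky and A. Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313 (2012).
\bibitem{MOS} F. Martinelli, E. Olivieri and R. H. Schonmann. For 2-D lattice spin systems weak mixing implies strong mixing. \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{Ne} J. Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. STOC 2020.
\bibitem{Ul} M. Ullrich. Comparison of Swendsen--Wang and heat-bath dynamics. \emph{Random Structures Algorithms} 42 (2013).
\bibitem{Va} L. G. Valiant. Universality considerations in VLSI circuits. \emph{IEEE Trans. Comput.} 30 (1981).
\end{thebibliography}

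\end{document}
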